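\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\rat}{\mathrm{rat}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\chr}{char}

\title{Higher Tits indices of groups of type $\E_7$\\ by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an anisotropic group of type $\E_7$ over a field $k$ of
characteristic not $2$, and let $X$ and $Y$ be its varieties of parabolic
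subgroups of types $1$ and $7$. Petrov and Semenov proved that $Y$ has a point
over $k(X)$ exactly when it has a zero-cycle of degree $1$. We replace the
motives, Steenrod operations and computer calculations in their proof by two
degree counts for polynomials. The argument shows that neither condition ever
holds. We also give a direct proof of their formula for the Poincar\'e
polynomial of the rational cycles on a generically split variety.
\end{abstract}

\section{Introduction}

Let $G$ be a semisimple group over a field $k$. Its Tits index \cite{Ti66}
records which types of parabolic subgroups are defined over $k$. V.~Petrov and
N.~Semenov \cite{PS07} asked which indices occur over the extensions of $k$, and
studied this question for exceptional groups. The hardest case they treat is
that of an anisotropic group of type $\E_7$, where one has to decide whether
an anisotropic kernel of type $\D_6$ appears.

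Write $X$ and $Y$ for the varieties of parabolic subgroups of types $1$ and $7$
of such a group, and let $\chr k\ne2$. Theorem~6.1 of \cite{PS07} says that
$Y(k(X))\ne\emptyset$ if and only if $Y$ has a zero-cycle of degree $1$. It also
says that $Y(k(X))=\emptyset$ in four cases: the Tits algebra is non-trivial;
the absolute Galois group is a pro-$p$-group; the order of the Rost invariant is
divisible by $4$; $k$ is perfect and $\chr k\ne3$. The last case rests on a
theorem of Ph.~Gille and Semenov \cite{GS10}, obtained from the norm principle.

The proof in \cite{PS07} uses the $J$-invariant, decompositions of Chow motives,
and Steenrod operations evaluated by computer. S.~Garibaldi, Petrov and Semenov
returned to these varieties in \cite[\S10]{GPS16}. Later Petrov and Semenov
\cite{PS21} explained how a Hopf algebra coaction can replace the Steenrod
computations of \cite{GPS16}. These approaches are also motivic.

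The main result of the present paper is Theorem~\ref{main}: for every
anisotropic $G$ in characteristic not $2$, the variety $Y$ has neither a
$k(X)$-point nor a point of odd degree. This contains all assertions of
\cite[Theorem~6.1]{PS07}. We work in the $56$-dimensional representation of $G$.
The classical normal form of its vectors over an algebraically closed field
shows that the invariant quartic form has no non-trivial zero over $k$. A point
of $Y$ of odd degree would give such a zero by linear algebra. A rational map
$X\dashrightarrow Y$, restricted to a conic, would give a binary form of odd
degree, and a root of this form leads to a point of $Y$ of odd degree. No result
of \cite{PS07} or \cite{GS10} is used.

Several ideas in this proof have a history. Comparing degrees in $k[t]$ to
descend along an extension of odd degree goes back to T.~A.~Springer
\cite{Sp52}, and our Claim~\ref{odd} is an elementary substitute for the
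transfer of cocharacters in \cite{GS10}. The subgroup of type $\A_1$ over an
extension of odd degree, which gives our conic, appears in
\cite[Theorem~1]{Pe13}, where the argument is described as folklore. That a
rational pair of non-opposite points of $Y$ forces isotropy was used by Petrov,
Semenov and K.~Zainoulline in \cite[\S4]{PSZ08b}. The restriction to a conic was
suggested by the results of I.~Dejaiffe \cite{De01} and of R.~Parimala,
R.~Sridharan and V.~Suresh \cite{PSS01} on skew-hermitian forms over function
fields of conics.

The other main result of \cite{PS07} is its Theorem~5.3 (see also \cite{PS10}),
which counts the rational cycles on a generically split variety. There it is
deduced from a description of these cycles in \cite{PSZ08a}. In
Sections~\ref{secj} and~\ref{secgs}, which are independent of the rest, we derive
it from the definition of the $J$-invariant (Theorem~\ref{poincare}). The idea
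of using the coaction to study rational cycles is taken from \cite{PS21}.

\section{The quartic form of a group of type $\E_7$}\label{secq}

In this section and the next, $\chr k\ne2$ and $G$ is a group of type $\E_7$
over $k$ with Lie algebra $\g$. We write $k_s\subset\bar k$ for a separable and
an algebraic closure of $k$. The varieties $X$ and $Y$ of parabolic subgroups of
types $1$ and $7$ (in Bourbaki's numbering) do not change under central
isogenies, so we take $G$ simply connected. Roots have squared length $2$.

The Lang--Nishimura lemma \cite{Ni55} will be used in the following form. If $Z$
is a smooth geometrically integral $k$-variety with $Y(k(Z))\ne\emptyset$, then
$Z(K)\ne\emptyset$ implies $Y(K)\ne\emptyset$ for every field $K\supset k$.

The highest root is the first fundamental weight. Hence $X$ is the closed orbit
in $\pp(\g)$, and $\mathcal O(1)$ generates $\Pic X_{k_s}$. The $\bar k$-points
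of $X$ are the root spaces of the maximal tori of $G_{\bar k}$.

Let $A$ be the Tits algebra of the seventh fundamental weight \cite{Ti71}. It
has degree $56$ and exponent at most $2$, and $Y$ is the closed orbit in its
Severi--Brauer variety. The following lemma is well known.

\begin{lem}\label{tits}
If $Y$ has a closed point of odd degree or a $k(X)$-point, then $A$ is split.
\end{lem}
\begin{proof}
The algebra $A$ splits over every field over which $Y$ has a point. This settles
the first case, since the index of $A$ is a power of $2$. For the second case,
use the standard exact sequence
$$\Pic X\to(\Pic X_{k_s})^{\Gal(k_s/k)}\to\Br k\to\Br k(X).$$
The first map is onto, so the last one is injective.
\end{proof}

For the rest of this section assume that $A$ is split. Then the $56$-dimensional
representation $V$ is defined over $k$, and $Y\subset\pp(V)$. The weights of $V$
have multiplicity one and squared length $3/2$, and they form one orbit of the
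Weyl group. The $\bar k$-points of $Y$ are the weight spaces of the maximal tori.

The space $V$ carries an invariant symplectic form $\omega$ and a non-zero
invariant quartic form $q$. (For a split group, take primitive integral
multiples of the classical invariants. In general, use that forming invariants
commutes with field extensions.) We identify $V^*$ with $V$ by $\omega$. We
identify $\g^*$ with $\g$ by the normalized Killing form, which is
non-degenerate because the Cartan matrix has determinant $2$.

We need the following normal form; see \cite[Theorems~2.6 and~4.8]{Ro93}, and
\cite[\S2]{He12} for a summary.

\begin{quote}
{\bf (N)} Fix a maximal torus of $G_{\bar k}$. There are weight vectors
$e_1,\dots,e_4$, whose weights satisfy $(\lambda_i,\lambda_j)=-1/2$ for
$i\ne j$, such that every vector of $V_{\bar k}$ is $G(\bar k)$-conjugate to a
linear combination of $e_1,\dots,e_4$.
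\end{quote}

\noindent
In these references $V$ is the part of degree one in the grading of the Lie
algebra $\E_8$ by its highest root, and the $e_i$ belong to four pairwise
orthogonal roots of $\E_8$. The Gram matrix shows that the only linear relation
among the $\lambda_i$ is $\lambda_1+\dots+\lambda_4=0$. Since $q$ is invariant
and non-zero,
\begin{equation}\label{diag}
q(a_1e_1+\dots+a_4e_4)=c\,a_1a_2a_3a_4\qquad\text{with }c\ne0.
\end{equation}

We call $q$ {\it isotropic} if $q(v)=0$ for some non-zero $v\in V$. The next two
facts are familiar from the theory of Freudenthal triple systems.

\begin{lem}\label{null}
If $q$ is isotropic, then $X(k)\ne\emptyset$ or $Y(k)\ne\emptyset$.
\end{lem}
\begin{proof}
Let $v\ne0$ and $q(v)=0$. Consider the $k$-rational vectors
$$v\in V,\qquad \mu(v)=\bigl(\xi\mapsto\omega(\xi v,v)\bigr)\in\g^*=\g,
\qquad dq_v\in V^*=V.$$
It suffices to show that one of them spans a point of $X$ or $Y$, and this can
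be checked over $\bar k$. All three depend equivariantly on $v$. By (N) and
(\ref{diag}) we may assume, after renumbering, that $v=a_1e_1+\dots+a_re_r$ with
$1\le r\le3$ and all $a_i\ne0$. If $r=1$, then $v$ spans a point of $Y$.

Let $r=2$. Then $\alpha=\lambda_1+\lambda_2$ is a root, while $2\lambda_1$ and
$2\lambda_2$ are too long to be weights of $\g$. So $\mu(v)\in\g_\alpha$. As
$(\lambda_1,\alpha)=1$, a non-zero $\xi\in\g_{-\alpha}$ sends $e_1$ to a
non-zero vector of weight $-\lambda_2$. Hence
$\omega(\xi v,v)=2a_1a_2\,\omega(\xi e_1,e_2)\ne0$, and $\mu(v)$ spans a point
of $X$.

Let $r=3$. The sums $2\lambda_i+\lambda_j$ are too long to be weights of $V$, so
$dq_v$, which is cubic in $v$, has weight $\lambda_1+\lambda_2+\lambda_3$. By
(\ref{diag}) we have $dq_v(e_4)=c\,a_1a_2a_3\ne0$. So $dq_v$ spans a point
of $Y$.
\end{proof}

\begin{lem}\label{pair}
Let $y,y'\in V_{\bar k}$ lie in the affine cone over $Y$. If $\omega(y,y')=0$,
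then $q$ vanishes on the span of $y$ and $y'$.
\end{lem}
\begin{proof}
If one vector is zero we replace it by the other, so assume both are non-zero.
Two parabolic subgroups contain a common maximal torus. For this torus $y$ and
$y'$ are weight vectors, say of weights $\lambda$ and $\lambda'$, and
$\lambda'\ne-\lambda$ because $\omega(y,y')=0$. The two weights have equal
length, so $i\lambda+(4-i)\lambda'\ne0$ for $0\le i\le4$. By invariance under
the torus, every coefficient of the binary form $q(ay+by')$ is zero.
\end{proof}

\section{Index of groups of type $\E_7$ over $k(X)$}\label{sece7}

\begin{thm}\label{main}
Let $k$ be a field with $\chr k\ne2$, let $G$ be an anisotropic $k$-group of
type $\E_7$, and let $X$ and $Y$ be its varieties of parabolic subgroups of
types $1$ and $7$. Then
\begin{enumerate}
\item every closed point of $Y$ has even degree;
\item $Y(k(X))=\emptyset$.
\end{enumerate}
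In particular, the existence of a $k(X)$-point on $Y$ is equivalent to the
existence of a zero-cycle of degree $1$ on $Y$.
\end{thm}

The plan is as follows. Claim~\ref{odd} turns a point of odd degree into a zero
of $q$, which gives the first assertion. For the second we pass to a field
without extensions of odd degree. There Claim~\ref{conic} finds a conic in $X$,
and Claim~\ref{curve} turns a map from this conic to $Y$ into a zero of $q$. In
the three claims $G$ need not be anisotropic.

\begin{clm}\label{odd}
If $A$ is split and $Y$ has a closed point of odd degree, then $q$ is isotropic.
\end{clm}
\begin{proof}
There is a separable extension $L=k(\theta)$ of odd degree $n$ with
$Y(L)\ne\emptyset$. For imperfect $k$ we use here that, on a smooth variety, the
greatest common divisor of the degrees of the closed points equals that of the
separable ones \cite[Theorem~9.2]{GLL13}.

Choose a maximal $L$-torus in a parabolic $L$-subgroup of type $7$. Twice the
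seventh fundamental coweight is a cocharacter of this torus. It is determined by
the parabolic subgroup, hence defined over $L$. It acts on $V_L$ with weights
$-3,-1,1,3$, of multiplicities $1,27,27,1$. Take a basis of eigenvectors of
$V_L$, with coordinates $x_1,\dots,x_{56}$, and write the weight of the $i$-th
vector as $2a_i-3$. Then $a_i\in\{0,1,2,3\}$ and $\sum a_i=84$. By invariance,
a monomial $x_hx_ix_jx_l$ occurs in $q$ only if $a_h+a_i+a_j+a_l=6$.

The polynomials $v\in V\otimes_k k[t]$ of degree at most $(3n-1)/2$ form a
$k$-vector space of dimension $84n+28$. The congruences
$$x_i(v)\equiv0\pmod{(t-\theta)^{a_i}}\quad\text{in }L[t],\qquad i=1,\dots,56,$$
amount to $84n$ linear equations over $k$. So they have a solution $v\ne0$.
The polynomial $q(v)\in k[t]$ vanishes to order at least $6$ at $\theta$, and
hence at each of the $n$ conjugates of $\theta$. Its degree is at most $6n-2$.
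Therefore $q(v)=0$, and the leading coefficient of $v$ is a non-trivial zero
of $q$.
\end{proof}

Call a field {\it $2$-special} if the degree of each of its finite extensions is
a power of $2$. In characteristic not $2$ such a field is perfect.

\begin{clm}\label{conic}
If $k$ is $2$-special, then $X$ contains a smooth conic defined over $k$.
\end{clm}
\begin{proof}
A maximal $k$-torus of $G$ has $63$ pairs $\{\alpha,-\alpha\}$ of opposite
roots. The Galois group is a pro-$2$-group, so it fixes one pair. The subalgebra
generated by $\g_\alpha$ and $\g_{-\alpha}$ is then defined over $k$, and it is
a form of $\mathfrak{sl}_2$. Its nilpotent lines form a smooth conic in
$\pp(\g)$. Over $\bar k$ they are all conjugate to $\g_\alpha$ under the
subgroup $\mathrm{SL}_2$ attached to $\alpha$, so the conic lies in $X$.
\end{proof}

\begin{clm}\label{curve}
Let $k$ be $2$-special and $A$ split. If $Y(k(C))\ne\emptyset$ for a smooth
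conic $C$ over $k$, then $q$ is isotropic.
\end{clm}
\begin{proof}
Since $q$ vanishes on $Y$, we may assume $Y(k)=\emptyset$. Then also
$C(k)=\emptyset$. Write $C$ as $z^2=as^2+bt^2$. After clearing denominators, a
point of $Y(k(C))$ is represented by a non-zero vector
$$y=u(s,t)+z\,w(s,t),$$
where $u$ and $w$ are binary forms of degrees $m$ and $m-1$ with coefficients
in $V$. Choose $m$ minimal. We have $m\ge1$ because $Y(k)=\emptyset$.

The binary form $\omega(u,w)$ has odd degree $2m-1$, so it vanishes at some
$(s_0,t_0)\in k^2\setminus\{0\}$. Let $u_0,w_0\in V$ be the values of $u,w$
there. They are not both zero, since otherwise we could divide $y$ by
$t_0s-s_0t$ and lower $m$. Let $z_0\in\bar k$ be a square root of
$as_0^2+bt_0^2$. It is non-zero because $C(k)=\emptyset$. The values
$y_\pm=u_0\pm z_0w_0$ of $y$ lie in the cone over $Y$, and
$$\omega(y_+,y_-)=-2z_0\,\omega(u_0,w_0)=0.$$
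By Lemma~\ref{pair}, $q$ vanishes on the span of $y_+$ and $y_-$. This span
contains $u_0$ and $w_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
1. Suppose that $Y$ has a closed point of odd degree. Then $A$ is split by
Lemma~\ref{tits}, and $q$ is isotropic by Claim~\ref{odd}. By Lemma~\ref{null}
the group $G$ has a proper parabolic $k$-subgroup, a contradiction.

2. Suppose that $Y(k(X))\ne\emptyset$. Then $A$ is split by Lemma~\ref{tits},
and by Lang--Nishimura $Y$ has a point over every field over which $X$ has one.
Let $K$ be the perfect closure of the fixed field of a Sylow $2$-subgroup of
$\Gal(k_s/k)$. It is $2$-special, and since $\chr k\ne2$ it is a union of finite
extensions of $k$ of odd degree.

By Claim~\ref{conic} there is a smooth conic $C\subset X_K$. So $X$, and hence
$Y$, has a $K(C)$-point. By Claim~\ref{curve} and Lemma~\ref{null}, one of $X$
and $Y$ has a $K$-point. In both cases $Y(K)\ne\emptyset$. Thus $Y$ has a closed
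point of odd degree, contrary to the first assertion.
\end{proof}

As a consequence, the kernel of type $\D_6$ found in
\cite[Proposition~6.9]{PS07} also exists over imperfect fields and in
characteristic $3$.

\begin{cor}
If $G$ is as in Theorem~\ref{main} and has trivial Tits algebras, then the
semisimple anisotropic kernel of $G_{k(X)}$ has type $\D_6$.
\end{cor}
\begin{proof}
Let $\xi\in\g_{k(X)}$ span a point of $X$. The semisimple part of a Levi
subgroup of its stabilizer has type $\D_6$, and it acts on the $12$-dimensional
space $\xi V_{k(X)}$ as the spinor group of a quadratic form. The quadric of
this form is an orbit of weight lines, so it lies in $Y$. By Theorem~\ref{main}
the form is anisotropic, and hence so is its spinor group.
\end{proof}

\section{$J$-invariant and the coaction}\label{secj}

From now on $k$ is any field. Let $G_0$ be a split semisimple $k$-group with a
Borel subgroup $B$, let $E$ be a right $G_0$-torsor over $k$, and let $G$ be the
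twist of $G_0$ by $E$. We trivialize $E$ over $k_s$. Fix a prime $p$ and write
$\Ch$ for the Chow ring modulo $p$. For a $k$-variety $Z$, the image
$\overline{\Ch}(Z)$ of $\Ch(Z)\to\Ch(Z_{k_s})$ is the ring of {\it rational}
cycles. For a graded space $M$ we put $g(M)=\sum_i(\dim M^i)t^i$ and
$M^+=\bigoplus_{i>0}M^i$.

Put $\Lambda=\Ch(G_0/B)$ and $H=\Ch(G_0)$. These rings do not change under field
extensions. Let $\pi\colon\Lambda\to H$ be the pull-back, and put
$$\Lambda_{\rat}=\overline{\Ch}(E/B)\subset\Lambda,\qquad
H_{\rat}=\pi(\Lambda_{\rat}).$$
Each character of $B$ gives a line bundle on $E/B$. The first Chern classes of
these bundles generate a subring $R\subset\Lambda_{\rat}$. By a theorem of
Grothendieck (\cite{Gr58}; see also \cite[\S4]{PS21}), the map
$\Ch(E/B)\to\Ch(E)$ is onto, and its kernel is generated by these Chern classes.
Hence $H_{\rat}=\overline{\Ch}(E)$, and $\pi$ is onto with kernel $R^+\Lambda$.

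By \cite[Theorem~3]{Kc85},
$$H=(\zz/p)[x_1,\dots,x_r]/(x_1^{p^{k_1}},\dots,x_r^{p^{k_r}}),\qquad
\deg x_i=d_i,\quad d_1\le\dots\le d_r.$$
Order the exponents $M=(m_1,\dots,m_r)$ of monomials first by $\sum d_im_i$,
and then by the last entry in which they differ. This order is compatible with
addition. The {\it $J$-invariant} $J_p(G)=(j_1,\dots,j_r)$ of \cite{PSZ08a} is
defined as follows: $j_i$ is the least $j$ such that $x_i^{p^j}$ is the leading
monomial of an element of $H_{\rat}$, and $j_i=k_i$ if there is no such $j$.

Since $G_0/B$ is cellular, $\Ch(Z\times G_0/B)=\Ch(Z)\otimes\Lambda$ for smooth
$Z$. Pulling back along the action of $G_0$ therefore gives a ring homomorphism
$\rho\colon\Lambda\to H\otimes\Lambda$. It has the following properties.
\begin{itemize}
\item[(a)] $\rho(c)-\pi(c)\otimes1\in H\otimes\Lambda^+$ and
$\rho(c)-1\otimes c\in H^+\otimes\Lambda$. To see this, restrict to
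$G_0\times\{B\}$ and to $\{1\}\times G_0/B$.
\item[(b)] $\rho(c)=1\otimes c$ for $c\in R$, because the line bundles above are
equivariant.
\item[(c)] $\rho(\Lambda_{\rat})\subset H_{\rat}\otimes\Lambda$, because the
action over $k_s$ comes from the $k$-morphism $E\times G_0/B\to E/B$,
$(e,hB)\mapsto ehB$.
\end{itemize}

\section{Rational cycles on generically split varieties}\label{secgs}

\begin{thm}[{\cite[Theorem~5.3]{PS07}}]\label{poincare}
Let $Z=E/P$ be a projective $G$-homogeneous variety, where $P\supset B$ is a
parabolic subgroup of $G_0$. If $G$ splits over $k(Z)$, then
$$\frac{g(\Ch(Z_{k_s}))}{g(\overline{\Ch}(Z))}
=\prod_{i=1}^r\frac{t^{d_ip^{j_i}}-1}{t^{d_i}-1}.$$
\end{thm}
\begin{proof}
We show in turn that the left hand side equals $g(\Lambda)/g(\Lambda_{\rat})$,
that this equals $g(H)/g(H_{\rat})$, and that this equals the product.

1. Since $G_{k(Z)}$ is split, the generic fibre of $f\colon E/B\to Z$ is
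$(P/B)_{k(Z)}$. Lift its Schubert classes to homogeneous classes
$z_i\in\Ch(E/B)$. Modulo the nilpotent ideal $\Ch^+(Z)$, the matrix
$\Gamma=(f_*(z_iz_j))$ is the intersection matrix of $P/B$. So $\Gamma$ is
invertible over $\Ch(Z)$. If $c=\sum f^*(b_i)z_i$ with $b_i\in\Ch(Z_{k_s})$, the
projection formula gives $(b_i)=(f_*(cz_j))\,\Gamma^{-1}$. Hence the $z_i$ are
independent over $\Ch(Z_{k_s})$, and $c$ is rational if and only if all $b_i$
are. Counting Schubert cells shows that the $z_i$ form a basis of $\Lambda$ over
$\Ch(Z_{k_s})$. They therefore also form a basis of $\Lambda_{\rat}$ over
$\overline{\Ch}(Z)$, and the first equality follows.

2. Choose homogeneous $c_1,\dots,c_N\in\Lambda$ lifting a basis of $H$, such
that $c_1,\dots,c_n$ are rational and lift a basis of $H_{\rat}$. As
$\ker\pi=R^+\Lambda$, they generate $\Lambda$ as an $R$-module. Let
$c=\sum b_ic_i$ with $b_i\in R$ not all zero. Let $m$ be the lowest degree
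occurring in the $b_i$, and let $b_i'$ be the component of $b_i$ of degree $m$.
By (a) and (b), the component of $\rho(c)$ in $H\otimes\Lambda^m$ is
$\sum\pi(c_i)\otimes b_i'\ne0$. So the $c_i$ are a basis of $\Lambda$ over $R$.
If moreover $b_1=\dots=b_n=0$, this component is not in
$H_{\rat}\otimes\Lambda$, so $c$ is not rational by (c). Hence $c_1,\dots,c_n$
are a basis of $\Lambda_{\rat}$ over $R$. Thus $g(\Lambda)=g(R)g(H)$ and
$g(\Lambda_{\rat})=g(R)g(H_{\rat})$.

3. We claim that a non-zero monomial $x^M$ is the leading monomial of an element
of $H_{\rat}$ if and only if $p^{j_i}\mid m_i$ for all $i$. The ``if'' part
follows by multiplying the elements in the definition of the $j_i$.

For the converse, note that by (b) the map $(1\otimes\pi)\rho$ induces a ring
homomorphism $\Delta\colon H\to H\otimes H$. By (c) it sends $H_{\rat}$ into
$H_{\rat}\otimes H$. By (a), the difference
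$\Delta(x_i)-x_i\otimes1-1\otimes x_i$ lies in $H^+\otimes H^+$, so it involves
only generators of degree less than $d_i$. Therefore, if $h\in H_{\rat}$ is
$x^M$ plus lower terms, then
$$\Delta(h)=\sum_{I+J=M}\binom MI x^I\otimes x^J
+\bigl(\text{terms }x^I\otimes x^J\text{ with }I+J<M\bigr),$$
where $\binom MI$ is the product of the binomial coefficients of the entries.
Let $m_i\ne0$, and let $p^s$ be the largest power of $p$ dividing $m_i$. Write
$x^M=x_i^{p^s}x^J$ and collect the terms of $\Delta(h)$ with second factor
$x^J$. Their first factors add up to an element of $H_{\rat}$ with leading term
$\binom{m_i}{p^s}x_i^{p^s}$; this coefficient is prime to $p$ by Lucas' theorem.
So $s\ge j_i$, which proves the claim.

Counting monomials and leading monomials now gives
$$g(H)=\prod_{i=1}^r\frac{t^{d_ip^{k_i}}-1}{t^{d_i}-1},\qquad
g(H_{\rat})=\prod_{i=1}^r\frac{t^{d_ip^{k_i}}-1}{t^{d_ip^{j_i}}-1},$$
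and their quotient is the required product.
\end{proof}

\end{document}
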